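\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper, total={6in, 23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\VV{\mathbb{V}}
\newcommand\bu{\pmb u}
\newcommand\bff{\pmb f}
\newcommand\oo{\overline{\Omega}}
\newcommand\ii{\mathrm{i}}
\newcommand\eps{\varepsilon}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\fB{\mathfrak{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}

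\begin{document}

\title[Regular patterns of arbitrary shape]{Stable regular patterns of arbitrary shape\\ in reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apart from a degenerate case, ordinary differential equations coupled with one reaction-diffusion equation have no stable, regular, non-constant stationary solutions in a convex domain. This has suggested that patterns produced by a single diffusing substance must be singular. We show that, if this substance is allowed to oscillate, it can produce every smooth pattern. In each domain with finitely many symmetries, two ODEs and polynomial nonlinearities suffice to obtain a smooth, exponentially stable periodic solution whose first component stays uniformly as close as we wish to a prescribed function. With more ODEs, a prescribed profile is reached exactly, up to a symmetry of the domain, from an open and dense set of initial conditions, although the system without diffusion has a globally stable equilibrium. All these systems are autonomous, spatially homogeneous and free of hysteresis.
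\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the patterns which one diffusing substance can create in a tissue of identical immobile cells. The model is
\begin{equation}\label{eq1}
\begin{aligned}
\bu_t&=\bff(\bu,v), && x\in\oo,\quad t>0,\\
v_t&=\Delta v+g(\bu,v), && x\in\Omega,\quad t>0,\\
\partial_\nu v&=0, && x\in\partial\Omega,\quad t>0,
\end{aligned}
\end{equation}
where $\bu(x,t)\in\R^n$ is the state of the cell at the point $x$ and $v(x,t)\in\R$ is the diffusing signal. Throughout, $\Omega\subset\R^N$ is bounded, open and connected, with $C^\infty$-boundary. The nonlinearities are smooth and depend neither on $x$ nor on $t$. Initial conditions belong to $C(\oo)^{n+1}$.

For $n=0$ and convex $\Omega$, stable stationary solutions are constant, by the theorem of Casten and Holland \cite{CH} and Matano \cite{Ma}. Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS}, continuing the work \cite{MKS} on one ODE, extended this obstruction to every $n$. They call a stationary solution \emph{regular} if $\pmb U=\pmb k(V)$ for a $C^2$-function $\pmb k$. They prove that, in a convex domain, each non-constant regular stationary solution along which $\det\bff_{\bu}\ne0$ is unstable. Stable stationary solutions with jumps do exist when the equation $\bff(\bu,v)=0$ has several branches of solutions \cite{HMT,CKMS}. These results led to the view that models with one diffusing component form only singular patterns, and that regular ones require further diffusing components; see the introduction of \cite{MCAM}.

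We prove that the obstruction disappears when only the pattern, and not the signal which maintains it, is required to be at rest. There are two results.
\begin{enumerate}
\item If $\Omega$ has finitely many symmetries, then already for $n=2$ every continuous function is approximated, uniformly in space and time, by the first component of a smooth and exponentially stable periodic solution of some system \eqref{eq1} (Theorem~\ref{thm:two}).
\item For every $\Omega$ there is one system \eqref{eq1}, with globally stable kinetics, in which each cell learns its own position, up to a symmetry of $\Omega$, from an open and dense set of initial conditions (Theorem~\ref{thm:global}). Every prescribed pattern is then an exact limit of a function of the cell state. If there are finitely many symmetries, it is the limit of one additional non-diffusing component (Corollary~\ref{cor}).
\end{enumerate}

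It is known that oscillations matter at the linear level. Oscillatory diffusion-driven instabilities go back to Turing \cite{Tu}; see also \cite{Kr,ASY}. The work closest to ours is that of Miyazako, Hori and Hara \cite{MHH}. They showed that, with one diffusing component, a dominant instability with a finite wave number can occur for $n=2$ and is necessarily oscillatory, and they simulated the resulting waves. Tanaka and Kuramoto \cite{TK} formally derived a nonlocal amplitude equation for oscillators coupled by one diffusing substance. The recent models \cite{MKCW,VHH} obtain patterns from one morphogen by distributing it over several layers or compartments. None of these works prescribes the pattern.

Universality results of other kinds are also known. The method of realization of vector fields of Pol\'a\v cik \cite{Po}, developed further by Vakulenko \cite{Va}, prescribes the dynamics on an invariant manifold. Huang \cite{Hu} prescribes the attractor as a set in the phase space. Vakulenko and Radulescu \cite{VR} approximate arbitrary patterns by networks which read morphogen gradients given in advance, following Wolpert's idea of positional information \cite{Wo}. In this paper no gradient is given, and the positional information is created by the system. We do not know of a result like Theorem~\ref{thm:global} even for systems in which all components diffuse.

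The results are stated in Section~\ref{sec:main}. In Section~\ref{sec:eig}, finitely many Neumann eigenfunctions are shown to be coordinates on $\oo$. The signal $v$ has to carry all of them. It does so at different times in Section~\ref{sec:two}, which contains the proof of Theorem~\ref{thm:two}, and at different frequencies in Sections~\ref{sec:lin} and~\ref{sec:glob}, which contain the proof of Theorem~\ref{thm:global}. The Appendix recalls the facts from dynamical systems which we use.

\subsection*{Notation.}
We write $X=C(\oo)$, with the norm $\|\cdot\|_\infty$, and $\av\psi=|\Omega|^{-1}\int_\Omega\psi\,dx$. The norm of $L^2(\Omega)$ is normalized by $\|\psi\|_2^2=\av{|\psi|^2}$. The Laplacian always carries the Neumann condition. The \emph{distinct} eigenvalues of $-\Delta$ are $0=\mu_0<\mu_1<\dots$, the eigenspaces are $E_j$, and $\Pi_j$ are the orthogonal projections onto them. The semigroup $e^{t\Delta}$ is analytic on $X$, and for $t>0$ the series $e^{t\Delta}=\sum_je^{-\mu_jt}\Pi_j$ converges absolutely in the operator norm. By $G$ we denote the compact Lie group of Euclidean isometries which map $\Omega$ onto itself. Positive constants $c,C$ may change from line to line.

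\section{Main results}\label{sec:main}

We work with systems in which the known mechanism of discontinuous patterns is absent.

\begin{defi}
System \eqref{eq1} is \emph{without hysteresis} if all eigenvalues of $\bff_{\bu}(\bu,v)$ have negative real parts for all $(\bu,v)\in\R^{n+1}$, and if for each $v\in\R$ the equation $\bff(\bu,v)=0$ has exactly one solution.
\end{defi}

All bounded stationary solutions of such a system are regular. If $\Omega$ is convex, the non-constant ones are therefore unstable by \cite[Thm.~2.8]{CMKS}.

\begin{defi}
A time-periodic solution of \eqref{eq1} is \emph{regular} if it belongs to $C^\infty(\oo\times\R)^{n+1}$. It is \emph{exponentially stable} if its orbit is Lyapunov stable in $X^{n+1}$ and every solution starting near this orbit converges in $X^{n+1}$, exponentially fast, to a time shift of it.
\end{defi}

Our first theorem says that three components are enough for any pattern, in any space dimension.

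\begin{theorem}\label{thm:two}
Assume that $G$ is finite. For every $P\in C(\oo)$ and $\delta>0$ there exist numbers $a,b>0$ and polynomials $h,g$ such that the system without hysteresis
\begin{equation}\label{eq:two}
\begin{aligned}
\partial_tu_1&=-au_1+h(u_2,v),\\
\partial_tu_2&=b(v-u_2),\\
\partial_tv&=\Delta v+g(u_1,u_2,v),\qquad \partial_\nu v=0,
\end{aligned}
\end{equation}
has a regular, exponentially stable periodic solution satisfying
\[
|u_1(x,t)-P(x)|<\delta\qquad\text{for all}\quad x\in\oo,\ t\in\R .
\]
\end{theorem}

\begin{rem}
The group $G$ is finite for an interval and for every planar domain other than a disc or an annulus. For $n=0$, a convex domain and a non-constant $P$, the analogous statement fails by \cite{CH,Ma}, since a scalar equation has no periodic solutions other than stationary ones. We do not know whether $n=1$ suffices.
\end{rem}

\begin{rem}
The proof shows that the periodic solution persists under all perturbations of the nonlinearities which are $C^2$-small near its range. If $P>\delta$, we may add a constant to $u_2$ and $v$ to make the solution positive, and then approximate $f_1/u_1$, $f_2/u_2$ and $g/v$ by polynomials. Thus the pattern is also produced by a mass-action system with three species, one of which diffuses.
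\end{rem}

The second theorem is global and exact, and it holds in every domain. Recall that the \emph{kinetic system} is the system of ODEs obtained by omitting $\Delta v$ in \eqref{eq1}.

\begin{theorem}\label{thm:global}
For every $\Omega$ there exist $n$, a smooth and globally Lipschitz $\bff$, a linear $g$, and an open and dense set $\mathcal O\subset C(\oo)^{n+1}$ with the following properties.
\begin{enumerate}
\item[(i)] System \eqref{eq1} is without hysteresis.
\item[(ii)] Zero is an exponentially stable and globally attracting equilibrium of the kinetic system, and an unstable stationary solution of \eqref{eq1}.
\item[(iii)] For every $P\in C(\oo)$ there is $R\in C(\R^n)$, with $R(0)=0$, such that each solution starting in $\mathcal O$ satisfies
\[
\lim_{t\to\infty}\ \min_{\gamma\in G}\big\|R\big(\bu(\cdot,t)\big)-P\circ\gamma\big\|_\infty=0 .
\]
\item[(iv)] If $G$ is finite, then each solution starting in $\mathcal O$ converges to a time shift of one of finitely many regular, exponentially stable periodic solutions. On each of them $R(\bu(\cdot,t))=P\circ\gamma$, with $\gamma\in G$ independent of $t$. If, moreover, $P\in C_c^\infty(\Omega)$, one can take $R\in C_c^\infty(\R^n)$.
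\end{enumerate}
\end{theorem}

The system in Theorem~\ref{thm:global} does not depend on $P$. Adding to it the equation $\partial_tu_0=-u_0+R(\bu)$, which does not affect the other components, and renumbering, we obtain the following.

\begin{cor}\label{cor}
Let $G$ be finite and $P\in C_c^\infty(\Omega)$. There is a smooth system \eqref{eq1} with properties {\rm (i)} and {\rm (ii)} such that, for each initial condition from an open and dense subset of $C(\oo)^{n+1}$, there is $\gamma\in G$ for which
\[
u_1(\cdot,t)\to P\circ\gamma\qquad\text{as}\quad t\to\infty,
\]
uniformly on $\oo$ and exponentially fast.
\end{cor}

\begin{rem}
The symmetries cannot be removed from these statements, because composition with $\gamma\in G$ maps solutions to solutions. If $\Omega$ has no symmetry, the limit in Corollary~\ref{cor} is $P$ itself. The corollary holds for every $P\in C(\oo)$, without a rate, if $R$ is allowed to be merely continuous. If $G$ is infinite, as for a ball, we do not exclude a slow rotation of the pattern.
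\end{rem}

\begin{rem}
The nonlinearities in both theorems depend on $\Omega$ and contain small parameters, which we do not estimate. The theorems describe what the class \eqref{eq1} is capable of. They make no claim about a particular biological model.
\end{rem}

\section{Eigenfunctions as coordinates}\label{sec:eig}

For $r\geq1$, let $\varphi_1,\dots,\varphi_M$ be a real orthonormal basis of $E_1\oplus\dots\oplus E_r$ with $\varphi_k\in E_{j(k)}$. Put $\varphi=(\varphi_1,\dots,\varphi_M):\oo\to\R^M$, and let $\mathsf m$ be the image under $\varphi$ of the normalized Lebesgue measure. Denote by $\fB$ the space of real block diagonal $M\times M$ matrices, that is, those with $Q_{kl}=0$ for $j(k)\neq j(l)$.

Near $\partial\Omega$ we use the coordinates $(x_0,s)$, where $x_0$ is the nearest boundary point and $s$ is the distance to it. Fix a smooth homeomorphism $\Psi$ of $\oo$ which is a diffeomorphism of $\Omega$ and has the form $(x_0,s)\mapsto(x_0,s^2)$ near $\partial\Omega$. If $\psi\in C^2(\oo)$ and $\partial_\nu\psi=0$, then $|\partial_s\psi|\le Cs\|\psi\|_{C^2}$. Hence the gradient of $\psi\circ\Psi^{-1}$ is bounded by $C\|\psi\|_{C^2}$, and
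\begin{equation}\label{eq:fold}
|\psi(x)-\psi(x')|\le C\|\psi\|_{C^2}\,|\Psi(x)-\Psi(x')|\qquad\text{for}\quad x,x'\in\oo .
\end{equation}

The next lemma adapts two known ideas: eigenfunctions embed a manifold \cite{BBG}, and a map which commutes with the heat semigroup is an isometry \cite{Ar}.

\begin{lemma}\label{lem:emb}
One can choose $r$, with $r=1$ if $N=1$, so that the following holds.
\begin{enumerate}
\item[(a)] $|\varphi(x)-\varphi(x')|\ge c|\Psi(x)-\Psi(x')|$ on $\oo$. In particular, $\varphi$ is injective on $\oo$, it is an embedding of $\Omega$, and balls of radius $\rho$ have $\mathsf m$-measure at most $C\rho^{N-1/2}$.
\item[(b)] The formula $Q_\gamma\varphi=\varphi\circ\gamma$ defines an isomorphism of $G$ onto the group $H$ of those $Q\in\fB$ which preserve $\mathsf m$.
\end{enumerate}
\end{lemma}

\begin{proof}
On an interval, $\varphi_1$ is a half-wave of a cosine, $H=\{\pm1\}$, and both claims are clear.

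In general, fix $p>N$. The span of the eigenfunctions is dense in $L^p(\Omega)$. Applying $(1-\Delta)^{-1}$, we see that it is dense in $W^{2,p}_\nu=\{\psi\in W^{2,p}(\Omega):\partial_\nu\psi=0\}$, hence also in $W^{1,p}(\Omega)$. Applying $(1-\Delta)^{-1}$ again, it is dense in $W^{3,p}(\Omega)\cap W^{2,p}_\nu\subset C^2(\oo)$. The components of $\Psi$ belong to this space. So, for $r\ge r_0$, some affine function of $\varphi$ differs from $\Psi$ by a map for which the constant in \eqref{eq:fold} is at most $1/2$. This gives (a).

Let $r\ge r_0$, and let $G_r$ be the group of measure preserving homeomorphisms $\gamma$ of $\oo$ such that $E_j\circ\gamma=E_j$ for $j\le r$. Each of them defines a matrix $Q_\gamma\in H$. Conversely, each $Q\in H$ is orthogonal, because $\av{\varphi\varphi^T}=I$, and it maps $\supp\mathsf m=\varphi(\oo)$ onto itself. Hence $\varphi^{-1}\circ Q\circ\varphi\in G_r$. Thus $G_r\cong H$, and the groups $G_r$ form a decreasing sequence of compact Lie groups containing $G$. Such a sequence is eventually constant.

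For large $r$, therefore, composition with $\gamma\in G_r$ preserves all eigenspaces and commutes with $\Delta$. The homeomorphism $\gamma$ preserves $\Omega$, and it is smooth there by (a). Comparing principal parts in $\Delta(\psi\circ\gamma)=(\Delta\psi)\circ\gamma$ for $\psi\in C_c^\infty(\Omega)$, we find that $D\gamma$ is orthogonal. Since $\Omega$ is connected, $\gamma\in G$.
\end{proof}

We fix such an $r$ from now on. For $A\in\fB$ define a compactly supported distribution on $\R^M$ by
\[
D_A(p)=\av{\nabla p(\varphi)\cdot A\varphi}.
\]
Since $\frac{d}{dt}\av{p(e^{tA}\varphi)}=D_A(p\circ e^{tA})$, we have
\begin{equation}\label{eq:DA}
D_A=0\quad\Longrightarrow\quad e^{tA}\in H\ \text{ for all }t\in\R .
\end{equation}

\section{Stable patterns in systems with two ODEs}\label{sec:two}

In this section $G$ is finite. We first construct a nonlocal map $\Phi$ with an attracting fixed point near $P$. Then we build a system which evaluates $\Phi$ once in each period of a clock.

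\subsection{A nonlocal map with a prescribed fixed point}
The pattern has to serve also as the address of a cell. The following lemma will allow this after an arbitrarily small change of the pattern.

\begin{lemma}\label{lem:gen}
Let $\cD$ be a finite-dimensional space of compactly supported distributions on $\R^M$ in which no nonzero element has finite support. For a polynomial $R$ put
\[
\cD_R=\{D\in\cD:\ D(\sigma\circ R)=0\text{ for all polynomials $\sigma$ of one variable}\}.
\]
Then every polynomial can be approximated, uniformly on any given compact set, by polynomials $R$ with $\cD_R=\{0\}$.
\end{lemma}

\begin{proof}
Fix an open ball, in the uniform norm on the compact set, around the given polynomial. Call a polynomial $R$ in this ball \emph{minimal} if $\dim\cD_R$ takes the least possible value $d_0$. Suppose that $d_0>0$.

We claim that if $R$ is minimal and $D\in\cD_R$, then $R$ takes finitely many values on $\supp D$. Choose $\dim\cD-d_0$ exponents $k$ for which the functionals $D'\mapsto D'(R^k)$ are independent on $\cD$. They remain independent when $R$ is replaced by $R+tq$, where $q$ is a polynomial and $t$ is small. By minimality, their common kernel is then $\cD_{R+tq}$. Hence $R+tq$ is minimal, and there is a smooth curve $D_t\in\cD_{R+tq}$ through $D$. Differentiating the identity $D_t(\sigma(R+tq))=0$ at $t=0$ gives
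\[
D\big(\sigma'(R)q\big)=-\dot D_0\big(\sigma(R)\big)\qquad\text{for all }\sigma .
\]
Since $\dot D_0\in\cD$, the functionals $L_q(\tau)=D(\tau(R)q)$, defined on polynomials $\tau$ of one variable, form a finite-dimensional space as $q$ varies. The transpose of multiplication by the variable maps $L_q$ to $L_{Rq}$, so it preserves this space. By the Cayley--Hamilton theorem there is a polynomial $\tau_0\ne0$ with $D(\tau_0(R)q)=0$ for all $q$. Polynomials are dense in $C^\infty(\R^M)$, hence $\tau_0(R)D=0$. This proves the claim.

Fix a minimal $R$. As above, $R+l$ is minimal for all small linear forms $l$. Choose small forms $l_1,l_2,\dots$, any $M+1$ of which are affinely independent, and choose $0\ne D^i\in\cD_{R+l_i}$. The spaces $\operatorname{span}\{D^i:i\ge k\}$ decrease with $k$, so they have a common element $D\neq0$. There are then $M+1$ disjoint finite sets of indices such that $D$ is a combination of the $D^i$ over each of them. By the claim, at each point of $\supp D$ some $M+1$ functions $R+l_i$, from a fixed finite list, take values in a fixed finite set. Their differences are $M$ independent linear forms, so they determine the point. Thus $\supp D$ is finite, a contradiction.
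\end{proof}

\begin{prop}\label{prop:Phi}
For $P\in X$ and $\delta>0$ there exist $W\in X$ with $\|W-P\|_\infty<\delta/2$ and a map $\Phi:X\to X$ given by finite sums
\begin{equation}\label{eq:Phi}
\Phi(w)=\sum_k\rho_k\Big(\sum_lM_{kl}\,\sigma_l(w)\Big),
\end{equation}
with polynomials $\rho_k,\sigma_l$ and operators $M_{kl}\in\operatorname{span}\{\Pi_0,\dots,\Pi_r\}$, such that $\Phi(W)=W$ and $\big(D\Phi(W)\big)^2=0$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:gen} to two spaces. The first consists of the measures $p\mapsto\av{p(\varphi)\,c\cdot\varphi}$ with $c\in\R^M$. For $c\ne0$ they are nonzero and have no atoms.

The second is $\{D_A:A\in\fB\}$. We check that $D_A$ has infinite support for $A\ne0$. If $N=1$, then on the interval $|y|<\sqrt2$ the distribution $D_A$ is a nonzero multiple of $\big(y(2-y^2)^{-1/2}\big)'$. Let $N\ge2$ and suppose that the support is finite. Cutting off $p$ outside balls of radius $\rho$ around the support and using Lemma~\ref{lem:emb}(a), we get $|D_A(p)|\le C\rho^{-1}\rho^{N-1/2}\to0$. So $D_A=0$, and $A=0$ by \eqref{eq:DA}, because $H$ is finite.

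By the Stone--Weierstrass theorem, $P$ is approximated by polynomials in $\varphi$. For the first space, the condition $\cD_R=\{0\}$ is open in the uniform norm on $\varphi(\oo)$. Two applications of the lemma therefore give a polynomial $R$ which satisfies this condition for both spaces, and for which $W=R(\varphi)$ is $\delta/2$-close to $P$.

Put $W_A=\nabla R(\varphi)\cdot A\varphi$, so that $D_A(\sigma\circ R)=\av{\sigma'(W)W_A}$. By duality in finite dimensions, as $\sigma$ runs over all polynomials,
\begin{itemize}
\item the vector $\av{\sigma(W)\varphi}$ takes every value in $\R^M$,
\item the map $A\mapsto\av{\sigma'(W)W_A}$ runs over all linear functionals on $\fB$.
\end{itemize}
By the first property there are polynomials $\sigma_k$ with $\Pi_{j(k)}\sigma_k(W)=\varphi_k$. Define $Q(w)\in\fB$ by
\[
Q(w)\varphi=\big(\Pi_{j(k)}\sigma_k(w)\big)_{k=1}^M,\qquad\text{so that}\quad Q(W)=I .
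\]
By the second property there is a $\fB$-valued polynomial $\hat\sigma$ such that $B(w)=\Pi_0\hat\sigma(w)$ satisfies $DB(W)W_A=DQ(W)W_A$ for all $A\in\fB$. Subtracting a constant, we may assume that $B(W)=0$. Let
\[
\Phi(w)=R\big((I-B(w))\,Q(w)\varphi\big).
\]
Then $\Phi(W)=W$, and $D\Phi(W)\psi=W_A$ with $A=DQ(W)\psi-DB(W)\psi$. Thus $D\Phi(W)$ maps $X$ into the space $\{W_A:A\in\fB\}$ and vanishes on this space.

Finally, $\Phi(w)$ is a polynomial in finitely many functions of the form $\Pi_j\sigma(w)$. Every polynomial is a linear combination of powers of linear forms, which gives \eqref{eq:Phi}.
\end{proof}

\subsection{Control of the heat equation}
The operators $M_{kl}$ will be produced by a time-dependent rate of secretion. We use the classical duality argument for approximate controllability, cf.~\cite{Fa}.

\begin{lemma}\label{lem:control}
Let $d\mu_1>1$, $\alpha>0$, $0=t_0<t_1<\dots<t_K=1$, and let $M_1,\dots,M_K$ belong to the span of the projections $\Pi_j$. There is $s\in C_c^\infty(0,1)$ with $\int e^ts(t)\,dt=0$ such that the operators
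\[
B(t)=\int_0^ts(\tau)e^{(t-\tau)d\Delta}\,d\tau
\]
on $X$ satisfy $\|B(t_k)-M_k\|<\alpha$ for $k=1,\dots,K$.
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the closed span of the $\Pi_j$ in the operator norm. The operators $\int s(\tau)e^{(t_k-\tau)d\Delta}d\tau$, with $s\in C_c^\infty(t_{k-1},t_k)$ and $\int e^\tau s\,d\tau=0$, form a dense subspace of $\mathfrak A$. Indeed, if $L\in\mathfrak A^*$ vanishes on them, then
\[
\sum_jL(\Pi_j)e^{-d\mu_j\tau}=\mathrm{const}\cdot e^{-\tau}
\]
for small $\tau>0$, and by analyticity for all $\tau>0$. Since $d\mu_j\ne1$, uniqueness of Dirichlet series gives $L(\Pi_j)=0$ for all $j$.

Now choose $s$ on the intervals $(t_{k-1},t_k)$ one after another. This is possible because the contribution of the earlier intervals to $B(t_k)$ belongs to $\mathfrak A$.
\end{proof}

\subsection{Construction of the periodic solution}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
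We write $(w,q)$ for $(u_1,u_2)$ and take $W,\Phi$ from Proposition~\ref{prop:Phi}. Parameters $d,\alpha,\eps,\kappa$ will be chosen in this order.

\emph{Step 1. A clock.}
Choose a smooth periodic function $q_*$, with period $T$, such that $q_*(t)=e^{-t}$ on $[-1,2]$ and $q_*$ has exactly two critical points per period, both nondegenerate. Put $v_*=q_*+q_*'$. Then $\Gamma=(q_*,v_*)$ is an embedded closed curve in $\R^2$, and $v_*=0$ on $[-1,2]$. Hence there is a smooth function $g_*$ on $\R^2$ which vanishes near $\Gamma([0,1])$ and satisfies $g_*(\Gamma(t))=v_*'(t)$. So $\Gamma$ is a spatially constant periodic solution of
\begin{equation}\label{eq:clock}
q_t=v-q,\qquad v_t=d\Delta v+g_*(q,v).
\end{equation}
Its nontrivial Floquet multiplier for the kinetic system is $\exp\int_0^T(\partial_vg_*(\Gamma)-1)\,dt$. We make it smaller than $1$ by subtracting from $g_*$ a large multiple of $\chi(q,v)v$, where $\chi\geq0$ is a bump function supported near $\Gamma(3/2)$. This does not affect the other properties of $g_*$.

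Let $U(t,t')$ be the evolution operator on $X^2$ of the linearization of \eqref{eq:clock} at $\Gamma$. It preserves the constants and the functions with zero mean. On the latter, $\|e^{td\Delta}\|\le Ce^{-d\mu_1t}$. If $(\xi_1,\xi_2)$ is a solution with zero mean and $A_i=\sup_{0\le s\le t}e^{s/2}\|\xi_i(s)\|_\infty$, then the Duhamel formula gives
\[
A_1\le\|\xi_1(0)\|_\infty+2A_2,\qquad A_2\le C\|\xi_2(0)\|_\infty+\frac{C(A_1+A_2)}{d\mu_1-1/2}.
\]
We fix $d>1/\mu_1$ so large that these solutions decay like $e^{-t/2}$. Let $\Sigma=\{\xi\in X^2:\av{\xi_1}=0\}$, and let $\pi_\Sigma$ be the projection onto $\Sigma$ along $\Gamma'(0)=(-1,0)$. Then the operator $\mathsf M=\pi_\Sigma U(T,0)|_\Sigma$ has spectral radius less than $1$.

\emph{Step 2. The system and its return map.}
To each index $k$ in \eqref{eq:Phi} assign a different time $t_k\in(0,1)$. For each $l$, Lemma~\ref{lem:control} gives a function $s_l$ and operators $B_l(t)$ with
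\[
\|B_l(t_k)-M_{kl}\|<\alpha\quad\text{for all }k,\qquad\|B_l(1)\|<\alpha .
\]
Choose $0\le\beta_k\in C_c^\infty(0,1)$ with integral $1$, supported so close to $t_k$ that $\|B_l(t)-M_{kl}\|<\alpha$ on $\supp\beta_k$ for all $l$. For $s\in C_c^\infty(0,1)$, let $\hat s\in C_c^\infty(\R^2)$ satisfy $\hat s(\Gamma(t))=s(t)$ on $[0,1]$ and vanish near $\Gamma([1,T])$. Consider the autonomous system
\begin{equation}\label{eq:full}
\begin{aligned}
w_t&=\eps\Big(-w+T\sum_k\hat\beta_k(q,v)\,\rho_k(v/\kappa)\Big),\\
q_t&=v-q,\\
v_t&=d\Delta v+g_*(q,v)+\kappa\sum_l\hat s_l(q,v)\,\sigma_l(w).
\end{aligned}
\end{equation}
Substitute $(q,v)=\Gamma(t)+\kappa\xi$. For bounded $\xi$ and small $\kappa$, the factor $\hat\beta_k(q,v)$ is nonzero only when $v_*(t)=0$, and then $v/\kappa=\xi_2$. So the system becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
w_t&=\eps\Big(-w+T\sum_k\hat\beta_k(\Gamma+\kappa\xi)\,\rho_k(\xi_2)\Big),\qquad\qquad \partial_t\xi_1=\xi_2-\xi_1,\\
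\partial_t\xi_2&=d\Delta\xi_2+\frac{g_*(\Gamma+\kappa\xi)-g_*(\Gamma)}{\kappa}+\sum_l\hat s_l(\Gamma+\kappa\xi)\,\sigma_l(w).
\end{aligned}
\end{equation}
It depends smoothly on $(\eps,\kappa)$, also at $\kappa=0$. Its solutions are smooth functions of the parameters, of the initial condition and of $t>0$, see \cite[Sec.~3.4]{He}.

A solution of \eqref{eq:full} with $\xi(0)\in\Sigma$ starts on the hyperplane $\av q=1$. It returns there at the time $T+\kappa\tau$, where $\tau$ is determined by the condition
\[
\xi_{\rm new}:=\kappa^{-1}\big(\Gamma(\kappa\tau)-\Gamma(0)\big)+\xi(T+\kappa\tau)\in\Sigma .
\]
At $\kappa=0$ this reads $\tau\Gamma'(0)+\xi(T)\in\Sigma$. By the implicit function theorem, the return map
\[
\cP_{\eps,\kappa}\big(w(0),\xi(0)\big)=\big(w(T+\kappa\tau),\xi_{\rm new}\big)
\]
is defined near any given point of $X\times\Sigma$ for small $(\eps,\kappa)$, and it is smooth in all variables. Moreover, $\cP_{\eps,0}=(w(T),\pi_\Sigma\xi(T))$.

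\emph{Step 3. The case $\kappa=0$.}
Let first $\eps=0$, so that $w$ is constant in time. Since $g_*=0$ near $\Gamma([0,1])$,
\[
\xi_2(t)=e^{td\Delta}\xi_2(0)+\sum_lB_l(t)\sigma_l(w)\qquad\text{for}\quad0\le t\le1 .
\]
If $\xi(0)=0$, then $\xi_1(1)=(1+d\Delta)^{-1}\xi_2(1)$. To see this, project onto an eigenspace. There the function $\zeta=\xi_2-(1+d\Delta)\xi_1$ solves $\zeta_t=-\zeta+\sum_ls_l(t)\sigma_l(w)$, and $\zeta(1)=0$ because $\int e^ts_l\,dt=0$. There is no source on $[1,T]$. Consequently,
\[
\cP_{0,0}(w,\xi)=\Big(w,\ \mathsf M\xi+\sum_lN_l\,\sigma_l(w)\Big),\qquad\|N_l\|\le C\alpha,
\]
with linear operators $N_l$, and with $C$ depending only on the clock. The second component has the fixed point $\Xi(w)=(I-\mathsf M)^{-1}\sum_lN_l\sigma_l(w)$.

For small $\eps$, the first component of $\cP_{\eps,0}(w,\xi)$ equals $w+\eps T\big(\widetilde\Phi(w,\xi)-w\big)+O(\eps^2)$, locally in $C^1$, where
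\[
\widetilde\Phi(w,\xi)=\sum_k\int_0^1\beta_k(t)\,\rho_k\Big(e^{td\Delta}\xi_2+\sum_lB_l(t)\sigma_l(w)\Big)\,dt .
\]
The map $w\mapsto\widetilde\Phi(w,\Xi(w))$ differs from $\Phi$ by $O(\alpha)$ in the $C^1$-norm on the unit ball around $W$. By Proposition~\ref{prop:Phi}, we can fix $\alpha$ so small that this map has a fixed point $\widetilde W$ with $\|\widetilde W-W\|_\infty<\delta/4$, at which its derivative $\mathsf B$ has spectral radius less than $1/2$.

Divide the first equation in $\cP_{\eps,0}(w,\xi)-(w,\xi)=0$ by $\eps$. Since $I-\mathsf B$ and $I-\mathsf M$ are invertible, the implicit function theorem gives a fixed point $(\widetilde W,\Xi(\widetilde W))+O(\eps)$ of $\cP_{\eps,0}$. In the coordinates $(w,\xi-\Xi(w))$, the derivative at this point is
\[
\begin{pmatrix}I+\eps T(\mathsf B-I)+O(\eps^2)&O(\eps)\\ O(\eps)&\mathsf M+O(\eps)\end{pmatrix}.
\]
Subtract it from $\lambda I$, where $|\lambda|\ge1$. The lower right block then has a uniformly bounded inverse, and the Schur complement is
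\[
\eps T\big(\lambda'-\mathsf B+O(\eps)\big),\qquad\text{where}\quad\lambda'=\frac{\lambda-(1-\eps T)}{\eps T},\quad|\lambda'|\ge1 .
\]
For small $\eps>0$ it is invertible for all such $\lambda$. We fix such an $\eps$. The derivative then has spectral radius less than $1$.

\emph{Step 4. Conclusion.}
A fixed point with this property persists under $C^1$-small perturbations of the map. We first take $\kappa>0$ small. Then we replace the sum in the first equation of \eqref{eq:full}, and the reaction term in the third one, by polynomials which are $C^2$-close to them on a large ball. The fixed point of the return map gives an exponentially stable periodic solution, see \cite[Ch.~8]{He}. Along it $\|w(t)-\widetilde W\|_\infty<\delta/4$, provided that $\eps$, $\kappa$ and the approximation errors are small. Rescaling time by $d$, we obtain a system of the form \eqref{eq:two}.

The periodic solution satisfies
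\[
u_2(t)=b\int_0^\infty e^{-bs}v(t-s)\,ds,\qquad u_1(t)=\int_0^\infty e^{-as}h(u_2,v)(t-s)\,ds .
\]
So $u_1$ and $u_2$ are as regular as $v$. The parabolic $L^p$- and Schauder estimates, applied repeatedly to the third equation, show that the solution is smooth.
\end{proof}

\section{Linear equation and reduction to finite dimensions}\label{sec:lin}

We now build a linear system with finitely many neutral oscillations, each with its own frequency and with a spatial profile in a prescribed eigenspace. A weak nonlinearity then acts on them in a prescribed way, as in the method of realization of vector fields \cite{Po,Va}.

\subsection{Spectrum of the linear system}
Fix $m\ge1$ and integers $j_k=j_{-k}\ge0$ for $|k|\le m$, with $j_0=0$. Put $n=2m+1$ and identify $\R^n$ with
\[
\VV=\{z=(z_k)_{|k|\le m}\in\C^n:\ z_{-k}=\overline{z_k}\}.
\]
We write $z$ instead of $\bu$. Let $J=\operatorname{diag}(\ii k)$ and $\Pi=\operatorname{diag}(\Pi_{j_k})$, and let $E$ be the finite-dimensional space of functions $Z:\oo\to\VV$ with $\Pi Z=Z$. Define
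\[
c_k=1+\mu_{j_k}+\ii k,\qquad p_0=1,\qquad p_k=\overline{p_{-k}}=-\ii c_k\quad\text{for }k>0 .
\]
Notice that $\Re p_k\ge1$. For small $\eta>0$ consider the system
\begin{equation}\label{eq:lin}
\partial_tz_k=\ii kz_k+\eta p_k(v-z_k),\qquad v_t=\Delta v-v+\sum_kg_kz_k ,
\end{equation}
and put
\[
T_k(\lambda)=\frac{\eta p_k}{\lambda-\ii k+\eta p_k},\qquad\Theta(\lambda)=\sum_kg_kT_k(\lambda).
\]
The matrix $\mathsf T$ with entries $\mathsf T_{lk}=T_l(\ii k)$ equals $I+O(\eta)$. Hence the conditions
\[
\Theta(\ii k)=c_k\qquad\text{for}\quad|k|\le m
\]
determine the coefficients $g_k=c_k+O(\eta)$ uniquely, and $g_{-k}=\overline{g_k}$. The right-hand side $\mathcal L$ of \eqref{eq:lin} is a bounded perturbation of $\operatorname{diag}(0,\Delta)$, so it generates an analytic semigroup on $X^{n+1}$.

\begin{lemma}\label{lem:spec}
For small $\eta>0$ there is an invariant splitting $X^{n+1}=\mathcal X_c\oplus\mathcal X_s$ such that $e^{t\mathcal L}$ decays exponentially on $\mathcal X_s$ and
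\[
\mathcal X_c=\Big\{(z,v)=\Big(\mathsf TZ,\sum_kZ_k\Big):\ Z\in E\Big\}.
\]
In the coordinate $Z$, the operator $\mathcal L$ acts on $\mathcal X_c$ as $J$. The projection of $(y,0)$ onto $\mathcal X_c$ has the coordinate $\Pi\mathsf Sy$, where $\mathsf S$ is an invertible linear map of $\VV$.
\end{lemma}

\begin{proof}
For $\Re\lambda>-\eta$, the equation $(\lambda-\mathcal L)(z,v)=(y,y_*)$ is equivalent to
\begin{equation}\label{eq:res}
z_l=T_l(\lambda)\Big(v+\frac{y_l}{\eta p_l}\Big),\qquad\big(\lambda+1-\Theta(\lambda)-\Delta\big)v=y_*+\sum_l\frac{g_lT_l(\lambda)}{\eta p_l}\,y_l .
\end{equation}
So the spectrum in this half-plane is discrete and consists of the solutions of
\begin{equation}\label{eq:disp}
\Theta(\lambda)=\lambda+1+\mu,\qquad\mu\in\{\mu_0,\mu_1,\dots\}.
\end{equation}
We claim that, for small $\eta$, the only solutions with $\Re\lambda\ge0$ are $(\lambda,\mu)=(\ii k,\mu_{j_k})$, and that they are simple roots.

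Consider solutions with $\Re\lambda\ge0$ along a sequence $\eta\to0$. Since $|\Theta(\lambda)|\ge1$, we have, along a subsequence, $\lambda=\ii k+\eta s$ with fixed $k$ and bounded $s$. By conjugation we may assume that $k\ge0$. Uniformly for bounded $s$ with $\Re s\ge-1/2$,
\begin{equation}\label{eq:theta}
\Theta(\ii k+\eta s)-\eta s=\frac{c_kp_k}{s+p_k}+O(\eta).
\end{equation}
Hence $\mu$ is bounded, and we may assume that it is constant. Then $s$ converges to
\[
s_\infty=-p_k\,\frac{\mu-\mu_{j_k}}{1+\mu+\ii k},\qquad
\Re s_\infty=\begin{cases}-\mu/(1+\mu),&k=0,\\ -k(\mu-\mu_{j_k})^2/|1+\mu+\ii k|^2,&k>0.\end{cases}
\]
As $\Re s_\infty\ge0$, we get $\mu=\mu_{j_k}$ and $s_\infty=0$. For small $\eta$, the holomorphic function \eqref{eq:theta} is injective on a fixed disc around $s=0$. Therefore $s=0$, and the root is simple. This proves the claim.

Since $\mathcal L$ is sectorial, the rest of its spectrum lies in a half-plane $\Re\lambda\le-c<0$. By \eqref{eq:res}, the resolvent has a simple pole at $\ii k$. Its residue maps $(y,y_*)$ to the vector with $v=Z_k$ and $z_l=T_l(\ii k)Z_k$, where
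\[
Z_k=\frac1{1-\Theta'(\ii k)}\,\Pi_{j_k}\Big(y_*+\sum_l\frac{g_lT_l(\ii k)}{\eta p_l}\,y_l\Big).
\]
The sum of the residues is the required projection. The matrix $\mathsf S$ is the transpose of $\mathsf T$ multiplied on both sides by invertible diagonal matrices, and it preserves $\VV$ by the symmetry under conjugation.
\end{proof}

\subsection{Weakly nonlinear system}
We fix $\eta$ as in Lemma~\ref{lem:spec}. Call a smooth map $F:\VV\to\VV$ \emph{admissible} if $F(0)=0$, $F(Z)=-Z$ for large $|Z|$, and $F$ commutes with the rotations $e^{\theta J}$. The system in Theorem~\ref{thm:global} will be
\begin{equation}\label{eq:nonlin}
(z,v)_t=\mathcal L(z,v)+\eps\big(\mathsf S^{-1}F(\mathsf T^{-1}z),\,0\big),
\end{equation}
where $\eps$ is small and $1/\eps\in2\pi\mathbb N$. We compare it with the ordinary differential equation
\begin{equation}\label{eq:model}
Z'=\Pi F(Z),\qquad Z\in E .
\end{equation}

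\begin{prop}\label{prop:red}
Let $F$ be admissible and let $\eps$ be small.
\begin{enumerate}
\item[(a)] System \eqref{eq:nonlin} is without hysteresis.
\item[(b)] It has an invariant manifold $\{(z[Z],v[Z]):Z\in E\}$ with the properties listed in Theorem~\ref{thm:cm}. The map $Z\mapsto\mathsf T^{-1}z[Z]-Z$ vanishes at $0$ and has derivative $O(\eps)$. Moreover, $z[Z\circ\gamma]=z[Z]\circ\gamma$ for $\gamma\in G$.
\item[(c)] Let $\psi_\eps:E\to E$ be the time-$1/\eps$ map of the flow on this manifold. It commutes with $G$. As $\eps\to0$, it converges in $C^1$ on bounded sets to the time-one map of \eqref{eq:model}, and all these maps have a common absorbing ball.
\item[(d)] Solutions which are bounded on $\oo\times\R$ by a given constant are smooth, each of their derivatives is bounded independently of $\eps$, and $\partial_\nu z=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The symmetric part of $\bff_{\bu}$ is at most $-\eta+C\eps\le-\eta/2$, which gives (a). Part (b) follows from Lemma~\ref{lem:spec} and Theorem~\ref{thm:cm}. The manifold is $G$-invariant because it is characterized by a growth condition.

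The flow on the manifold is given by $Z_t=JZ+\eps\Pi F(\mathsf T^{-1}z[Z])$. For $\widetilde Z=e^{-tJ}Z$ and the time $\eps t$, this is equation \eqref{eq:model} with a time-dependent error. The error is bounded by $C\eps\|\widetilde Z\|_2$, and its derivative in $\widetilde Z$ is $O(\eps)$ on bounded sets. Since $e^{J/\eps}=I$, the Gronwall lemma gives the convergence in (c). Since $F(Z)+Z$ is bounded, a large $L^2$-ball is absorbing.

For (d), the Duhamel formula and the contraction principle show that $z(x,\cdot)=\mathcal Z(v(x,\cdot))$, where $\mathcal Z:C_b(\R)\to C_b(\R;\VV)$ is a smooth map with derivatives bounded independently of $\eps$. Hence $z$ has the same H\"older regularity in $x$ as $v$, and its time derivatives are given by the equation. The parabolic $L^p$- and Schauder estimates for $v$ now give all the bounds by induction. On the boundary, $\partial_\nu z$ is a bounded solution of $y_t=\bff_{\bu}y$ on $\R$, so it vanishes.
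\end{proof}

\section{Convergence to a prescribed pattern}\label{sec:glob}

It remains to choose $F$. Tame maps and their sinks are defined in the Appendix.

\begin{prop}\label{prop:model}
There exist $m$, integers $j_k$ and an admissible $F$ with the following properties.
\begin{enumerate}
\item[(a)] The time-one map of \eqref{eq:model} is tame. Its sinks are finitely many manifolds of equilibria of the form $\cA_i=\{e^{\theta J}Z^i\circ\gamma:\ \theta\in\R/2\pi\mathbb Z,\ \gamma\in G\}$.
\item[(b)] The maps $U_i(x,\theta)=e^{\theta J}Z^i(x)$ have pairwise disjoint ranges, which do not contain $0$, and
\begin{equation}\label{eq:colip}
|U_i(x,\theta)-U_i(x',\theta')|\ge c\big(|\Psi(x)-\Psi(x')|+|e^{\ii\theta}-e^{\ii\theta'}|\big).
\end{equation}
\item[(c)] Zero is a hyperbolic unstable equilibrium of \eqref{eq:model}. In the subspace $E^0\subset E$ of constant functions, it is a hyperbolic sink which attracts all orbits.
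\end{enumerate}
\end{prop}

The mechanism is as follows. A non-constant mode $a$ grows from zero and starts a spatially constant clock $b$. The clock starts the growth of $M$ functions $w_k$, which become an orthonormal basis of eigenfunctions by a version of Oja's flow \cite{Oja}. A weak potential selects finitely many such bases modulo $G$, and a constant label $\ell$ tells the cells which one has been selected.

\begin{proof}
\emph{Step 1. The potential.}
Consider pairs $\xi=(a,Q)\in(E_1\otimes\C)\times\fB$ and write $w=Q\varphi$. Let $K$ be the group of orthogonal matrices in $\fB$, and let
\[
\cM=\{\xi:\ \|a\|_2=1,\ Q\in K\}.
\]
The group $G$ acts freely on $\cM$ by $(a,Q)\mapsto(a\circ\gamma,QQ_\gamma)$. For a real function $p$ on $\C\times\R^M$, the function $\mathfrak p(\xi)=\av{p(a,w)}$ is $G$-invariant.

These functions, with polynomial $p$, separate points and tangent vectors of $\cM/G$. Indeed, the $w_k$ with $j(k)=1$ form an orthonormal basis of $E_1$, so the numbers $\av{aw_k}$ identify $\cM/G$ with the product of a sphere and $K/H$. If $Q\varphi$ and $Q'\varphi$ have the same moments, then $Q^{-1}Q'\in H$. If all moments of $Q\varphi$ have zero derivative in the direction $QA$, then $D_A=0$, and $A$ is tangent to $H$ by \eqref{eq:DA}.

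Hence finitely many of these functions embed the compact manifold $\cM/G$ in a Euclidean space. By Sard's theorem, a generic linear combination $\mathfrak p$ of them is a Morse function on $\cM/G$ with distinct critical values. We fix the corresponding $p$. After cutting it off outside a large ball and multiplying it by a constant, we may assume that $|p|+|\nabla p|\le1$.

\emph{Step 2. Definition of $F$.}
We give names to the components $Z_0,\dots,Z_m$. The first three are $y=Z_0$, $b=Z_1$, $a=Z_2$, with $j_0=j_1=0$ and $j_2=1$. The next $M$ components are assigned the eigenspaces $E_{j(1)},\dots,E_{j(M)}$, and their real parts form the vector $w$. All remaining components are assigned $E_0$. Their real parts are the independent entries of a symmetric matrix $Y\in\fB$ and one more number $\ell$. Let $\zeta$ be the vector of imaginary parts of $Z_3,\dots,Z_m$.

Let $\chi=\chi(b)\in[0,1]$ be smooth, equal to $0$ for $b\le1/4$ and to $1$ for $b\ge1/2$. Let $\Lambda\ge1$ and $0\le\kappa\le1$. On the set where $b$ is real and nonnegative, define the vector field $F^0$ by
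\begin{equation}\label{eq:F}
\begin{aligned}
a'&=(1-y)a-\kappa\chi\nabla_ap(a,w),& y'&=\Lambda(|a|^2-y),\\
w'&=\chi\big((I-Y)w-\kappa\nabla_wp(a,w)\big)-(1-\chi)w,& b'&=(2y-1-|b|^2)b,\\
Y'&=\chi\Lambda\big([ww^T]-Y\big)-(1-\chi)Y,& \ell'&=\chi\,p(a,w)-\ell,\\
\zeta'&=-\zeta .
\end{aligned}
\end{equation}
Here $[\,\cdot\,]$ is the block diagonal part of a matrix, and matrices carry the Frobenius norm. Extend $F^0$ to $\VV$ so that it commutes with $e^{\theta J}$. The extension is smooth, because for $\chi=0$ formulas \eqref{eq:F} already have this symmetry.

For $b\ge0$, put
\[
V=|a|^2+\Lambda^{-1}(y-2)^2+|w|^2+\Lambda^{-1}|Y-2I|^2+\tfrac14b^2+\ell^2+|\zeta|^2 .
\]
We have
\begin{gather*}
(1-y)|a|^2+(y-2)(|a|^2-y)=-|a|^2-y(y-2),\\
w\cdot(I-Y)w+(Y-2I)\cdot([ww^T]-Y)=-|w|^2-Y\cdot(Y-2I),\\
(2y-1-b^2)b^2\le y^2-b^2 .
\end{gather*}
It follows that $\nabla V\cdot F^0\le C_0-V$, with $C_0$ depending only on $M$. The field $-Z$ satisfies the same inequality. We fix $\Lambda=1+9C_0$ and define
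\[
F(Z)=\vartheta(|Z|)F^0(Z)-\big(1-\vartheta(|Z|)\big)Z .
\]
Here $\vartheta$ is a smooth, compactly supported function with values in $[0,1]$, and $\vartheta(|Z(x)|)=1$ for all $x$ and all $Z\in E$ with $b\ge0$ and $\av{V(Z)}\le2C_0$. This $F$ is admissible.

For $Z\in E$, the components $y,b,Y,\ell$ are constants, and $w=Q\varphi$ with $Q\in\fB$. The flow of \eqref{eq:model} preserves the set $\{b\ge0\}$, whose rotations cover $E$, so it suffices to study it there. Each component of $\nabla V(Z)$ lies in the same eigenspace as the corresponding component of $Z$. Therefore
\[
\av V'=\av{\nabla V\cdot\Pi F}=\av{\nabla V\cdot F}\le C_0-\av V .
\]
Every orbit thus enters the region $\av V<2C_0$, and compact invariant sets lie in $\{\av V\le C_0\}$. By the same computation, so do all zeros of $\Pi F^0$. We work in this region, where $F=F^0$.

\emph{Step 3. A Lyapunov function for $\chi=1$.}
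Put
\[
\cE_\kappa(\xi)=\tfrac14(\|a\|_2^2-1)^2+\tfrac14|QQ^T-I|^2+\kappa\,\mathfrak p(\xi),
\]
and let $e=(e_0,e_1)=(y-\|a\|_2^2,\,Y-QQ^T)$ and $e\xi=(e_0a,e_1Q)$. Where $\chi=1$, the pair $(\xi,e)$ solves the closed system
\begin{equation}\label{eq:xie}
\xi'=-\nabla\cE_\kappa(\xi)-e\xi,\qquad e'=-\Lambda e-\big(\|a\|_2^2,\,QQ^T\big)' .
\end{equation}
Its equilibria are the critical points of $\mathcal H=\cE_\kappa+\frac12|e|^2$. Since $|\xi|^2\le2C_0$,
\begin{equation}\label{eq:lyap}
\mathcal H'=-|\xi'|^2-3(e\xi)\cdot\xi'-\Lambda|e|^2\le-\tfrac12|\xi'|^2-|e|^2 .
\end{equation}

Let $\mathsf A$ be the linearization of \eqref{eq:xie} at an equilibrium and let $\mathsf H$ be the Hessian of $\mathcal H$ there. By \eqref{eq:xie}, $\ker\mathsf A=\ker\mathsf H$. By \eqref{eq:lyap}, $\mathsf Hh\cdot\mathsf Ah\le-c|\mathsf Ah|^2$. So, on the quotient by the kernel, $\mathsf H$ is a strict Lyapunov form for $\mathsf A$. Hence $\mathsf A$ is hyperbolic there, and its unstable dimension is the index of $\mathsf H$.

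The equations for $b$, $\ell$ and $\zeta$ do not act back on \eqref{eq:xie}. At $b=\sqrt{2y-1}$, $\ell=\mathfrak p(\xi)$, $\zeta=0$ they add only negative eigenvalues. We conclude:
\begin{itemize}
\item[$(*)$] A compact nondegenerate critical manifold of $\cE_\kappa$ on which $\|a\|_2$ is close to $1$ gives, after rotations, a normally hyperbolic manifold of equilibria of \eqref{eq:model}. It is a sink if and only if its index is zero.
\end{itemize}

\emph{Step 4. The case $\kappa=0$.}
Let $\mathcal C$ be an internally chain transitive set. The pair $\rho=\|a\|_2^2$, $y$ solves
\[
\rho'=2(1-y)\rho,\qquad y'=\Lambda(\rho-y).
\]
The function $\rho-\log\rho+\Lambda^{-1}(y-1)^2$ has derivative $-2(y-1)^2$. So $(1,1)$ is asymptotically stable and attracts all points with $\rho>0$, while $y\to0$ if $\rho=0$. Hence $(\rho,y)\equiv(0,0)$ or $(\rho,y)\equiv(1,1)$ on $\mathcal C$. The equation for $|b|$ leaves three possibilities.

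If $\rho=y=0$, then $b=0$ and $\mathcal C=\{0\}$. The linearization at zero has the eigenvalue $1$ in the direction of $a$, and the eigenvalues $-\Lambda,-1$ in the other directions.

If $\rho=y=1$ and $b=0$, then $w,Y,\ell,\zeta$ vanish on $\mathcal C$, and $\mathcal C$ lies in a sphere of equilibria. Its normal eigenvalues are $1$ in the direction of $b$, the roots of $\lambda^2+\Lambda\lambda+2\Lambda$, and $-1$. So it is normally hyperbolic and not a sink.

If $\rho=y=|b|=1$, we use Step 3. At a critical point of $\cE_0$ all singular values of $Q$ equal $0$ or $1$. So there are finitely many critical values, and by \eqref{eq:lyap} the set $\mathcal C$ consists of equilibria. After multiplication on both sides by orthogonal matrices, a block of a critical $Q$ becomes $\operatorname{diag}(I,0)$. For the block $\left(\begin{smallmatrix}I+A&B\\ C&D\end{smallmatrix}\right)$, the function $\frac14|QQ^T-I|^2$ equals a constant plus
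\[
\tfrac14|A+A^T|^2-\tfrac12|D|^2,
\]
up to terms of third order. The kernel of this quadratic form is the tangent space of the orbit of $\operatorname{diag}(I,0)$. Thus the critical manifolds are nondegenerate, and the index vanishes exactly on $\cM$.

By $(*)$, the time-one map is tame for $\kappa=0$, and its only sink is the manifold corresponding to $\cM$.

\emph{Step 5. Small $\kappa>0$.}
By Theorem~\ref{thm:tame}, the chain recurrent set lies in the continuations of the manifolds from Step 4. Only the continuation of the sink needs further study.

The critical manifold $\cM$ of $\cE_0$ is nondegenerate and has index zero. By the Lyapunov--Schmidt reduction, critical points of $\cE_\kappa$ near $\cM$ correspond, with the same nullity and index, to those of a $G$-invariant function on $\cM$ which is $\mathfrak p+O(\kappa)$ in $C^2$. By Step 1, they form finitely many nondegenerate $G$-orbits, on which $\mathfrak p$ takes distinct values. By \eqref{eq:lyap}, internally chain transitive sets near the old sink consist of the corresponding equilibria. Together with $(*)$, this proves (a). We fix such a $\kappa$.

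Choose $Z^i\in\cA_i$ with $b>0$. Its component $w$ is $Q_i\varphi$, where $Q_i$ is close to $K$ and hence invertible, and the labels $\ell_i$ are distinct. The component $be^{\ii\theta}$ of $U_i(x,\theta)$ is nonzero and determines $e^{\ii\theta}$ in a Lipschitz way. After undoing the rotation, $\ell_i$ determines $i$, and $Q_i\varphi(x)$ determines $\Psi(x)$ in a Lipschitz way by Lemma~\ref{lem:emb}. This proves (b).

The linearization at zero does not depend on $\kappa$. On the invariant subspace $E^0$ we have $a=0$ and $w=0$. So $y\to0$, then $b\to0$, and then the other components decay. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We take system \eqref{eq:nonlin} with $F$ from Proposition~\ref{prop:model} and with $\eps$ small. Property (i) is Proposition~\ref{prop:red}(a).

By Proposition~\ref{prop:red}(c), zero is a hyperbolic unstable fixed point of $\psi_\eps$, so it is unstable for \eqref{eq:nonlin}. The kinetic system is the restriction of \eqref{eq:nonlin} to constant functions. The same reduction applies to it, with $E^0$ in place of $E$. Proposition~\ref{prop:model}(c) and Theorems~\ref{thm:tame} and~\ref{thm:cm} now give (ii).

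By Theorem~\ref{thm:tame}, the sinks $\cA_i$ continue to sinks $\cA_i^\eps=\iota_\eps(\cA_i)$ of $\psi_\eps$, where $\iota_\eps$ tends to the inclusion in $C^1$. The union of their basins is open and dense in $E$. Let $\mathcal O$ be its preimage under the retraction from Theorem~\ref{thm:cm}. This set is open and dense, because the retraction is continuous and open. Every solution starting in $\mathcal O$ converges to one of the sets $\{(z[Z],v[Z]):Z\in\cA_i^\eps\}$.

The elements of $G$, and the time-$t$ maps of the reduced flow for $0\le t\le1/\eps$, commute with $\psi_\eps$. They keep $\cA^\eps_i$ close to $\cA_i$, since $\cA_i$ consists of equilibria of \eqref{eq:model} and is invariant under $G$ and $e^{tJ}$. As $\cA_i^\eps$ is the largest invariant set of $\psi_\eps$ in a fixed neighbourhood of $\cA_i$, it is invariant under $G$ and under the flow.

Put $Z^{i,\theta}=\iota_\eps(e^{\theta J}Z^i)$. By \eqref{eq:colip}, an element $e^{\theta J}Z^i\circ\gamma$ of $\cA_i$ determines $(\theta,\gamma)$. The map which sends it to $\iota_\eps^{-1}(Z^{i,\theta}\circ\gamma)$ is continuous and uniformly close to the identity of the closed manifold $\cA_i$, so it is onto. Therefore
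\begin{equation}\label{eq:onto}
\cA_i^\eps=\{Z^{i,\theta}\circ\gamma:\ \theta\in\R/2\pi\mathbb Z,\ \gamma\in G\}.
\end{equation}

Define $U_i^\eps(x,\theta)=\mathsf T^{-1}z[Z^{i,\theta}](x)$. By Proposition~\ref{prop:red}(b), the difference $U^\eps_i-U_i$ and its derivative in $\theta$ tend to zero uniformly as $\eps\to0$. By Proposition~\ref{prop:red}(d), this difference satisfies the Neumann condition and is bounded in $C^3(\oo)$, uniformly in $\theta$ and $\eps$. By interpolation, it tends to zero in $C^2(\oo)$. Inequality \eqref{eq:fold} now shows that $U_i^\eps$ satisfies \eqref{eq:colip} with the constant $c/2$ if $\eps$ is small. We fix $\eps$, independently of $P$, so that this holds and the ranges of the maps $U_i^\eps$ are still disjoint and do not contain $0$.

Given $P\in C(\oo)$, the formulas
\[
R\big(\mathsf TU_i^\eps(x,\theta)\big)=P(x),\qquad R(0)=0
\]
define a continuous function on a compact subset of $\VV$. We extend it by the Tietze theorem. Then $R(z[Z^{i,\theta}\circ\gamma])=P\circ\gamma$, and (iii) follows from \eqref{eq:onto}.

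Finally, let $G$ be finite. The components of $\cA_i^\eps$ are the circles $\theta\mapsto Z^{i,\theta}\circ\gamma$. The vector field $JZ+O(\eps)$ does not vanish on them, so they are periodic orbits. They are normally attracting, so their nontrivial Floquet multipliers lie inside the unit circle. By Theorem~\ref{thm:cm} they are exponentially stable in $X^{n+1}$, and by Proposition~\ref{prop:red}(d) they are regular.

After reparametrization of $\theta$ by time, the maps $\mathsf TU_i^\eps$ are smooth and injective on $\oo\times S^1$, and by \eqref{eq:colip} they are immersions on $\Omega\times S^1$. If $P\in C_c^\infty(\Omega)$, then $R$ is a smooth, compactly supported function on the embedded submanifolds $\mathsf TU_i^\eps(\Omega\times S^1)$. Using a thin tubular neighbourhood, we can extend it to a function from $C_c^\infty(\VV)$ which vanishes at $0$ and on the images of $\partial\Omega\times S^1$. This proves (iv).
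\end{proof}

\appendix

\section{Invariant manifolds and chain recurrence}

The first result is the global centre manifold theorem together with its stable foliation, see \cite{CLL,CHT}.

\begin{theorem}\label{thm:cm}
Let $\mathcal L$ generate a strongly continuous semigroup on a Banach space with an invariant splitting $\mathcal X_c\oplus\mathcal X_s$. Assume that $\dim\mathcal X_c<\infty$, that $e^{t\mathcal L}$ is bounded on $\mathcal X_c$ for $t\in\R$, and that $\|e^{t\mathcal L}\|\le Ce^{-2\beta t}$ on $\mathcal X_s$ with $\beta>0$. Let $\mathcal N$ be a $C^2$-map with bounded first and second derivatives and with $\mathcal N(0)=0$. Then, for small $\eps$, the semiflow $S_t$ of $w_t=\mathcal Lw+\eps\mathcal N(w)$ has the following properties.
\begin{enumerate}
\item The points having a backward orbit of size $O(e^{\beta|t|})$ form an invariant manifold. It is the graph of a $C^1$-map $h:\mathcal X_c\to\mathcal X_s$ with $h(0)=0$ and $\|Dh\|\le C\eps$.
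\item There is a continuous retraction $\pi$ onto this graph such that
\[
\|S_tw-S_t\pi w\|\le Ce^{-\beta t}\|w-\pi w\|\qquad\text{for}\quad t\geq 0.
\]
Its fibres are graphs over $\mathcal X_s$ which depend continuously on the base point. In particular, $\pi$ is open.
\end{enumerate}
\end{theorem}

We use the following facts about a flow with a compact absorbing set, see \cite{Co,Hur} and \cite[Secs.~5 and 6]{Be}. Its chain recurrent set equals that of its time-one map and is a union of compact, internally chain transitive sets. A semiconjugacy maps such sets to sets of the same kind. If such a set meets the basin of an asymptotically stable equilibrium, it equals this equilibrium. If a continuous function decreases strictly along the non-stationary orbits in such a set, and takes finitely many values at its equilibria, then the set consists of equilibria.

A closed ball $B$ is \emph{absorbing} for a $C^1$-diffeomorphism $\psi$ of a Euclidean space if $\psi(B)\subset\operatorname{int}B$ and every forward orbit enters $B$. We call $\psi$ \emph{tame} if it has an absorbing ball and its chain recurrent set is contained in a finite union of disjoint, compact, normally hyperbolic invariant manifolds without boundary. Those of the manifolds which have no unstable directions are called \emph{sinks}.

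\begin{theorem}\label{thm:tame}
Let $\psi$ be tame. Let a diffeomorphism $\tilde\psi$ have the same absorbing ball and be sufficiently $C^1$-close to $\psi$ on it. Then $\tilde\psi$ is tame. Its manifolds are images of those of $\psi$ under embeddings which tend to the inclusions in $C^1$ as $\tilde\psi\to\psi$, and they have the same unstable dimensions. Each of them is the largest invariant set in a neighbourhood independent of $\tilde\psi$. The union of the basins of the sinks is open and dense.
\end{theorem}

\begin{proof}
The manifolds persist, with the stated properties, by \cite[Thm.~4.1]{HPS}. The chain recurrent set is invariant and depends upper semicontinuously on the map, so for $\tilde\psi$ it lies in the perturbed manifolds. Each $\omega$-limit set is chain recurrent and cannot be split into two disjoint closed invariant parts, so it lies in one of them. An orbit converging to a manifold which is not a sink eventually lies in its local stable manifold, which is a $C^1$-submanifold of positive codimension. The initial points of such orbits form a set of measure zero. The basins of the sinks are open and cover its complement.
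\end{proof}

\begin{thebibliography}{99}

\bibitem{ASY} {\sc A.~Anma, K.~Sakamoto, and T.~Yoneda}, {\em Unstable subsystems cause Turing instability}, Kodai Math. J., 35 (2012), pp.~215--247.

\bibitem{Ar} {\sc W.~Arendt}, {\em Does diffusion determine the body?}, J. Reine Angew. Math., 550 (2002), pp.~97--123.

\bibitem{Be} {\sc M.~Bena\"im}, {\em Dynamics of stochastic approximation algorithms}, in S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, Springer, 1999, pp.~1--68.

\bibitem{BBG} {\sc P.~B\'erard, G.~Besson, and S.~Gallot}, {\em Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal., 4 (1994), pp.~373--398.

\bibitem{CH} {\sc R.~G. Casten and C.~J. Holland}, {\em Instability results for reaction diffusion equations with Neumann boundary conditions}, J. Differential Equations, 27 (1978), pp.~266--273.

\bibitem{CHT} {\sc X.-Y. Chen, J.~K. Hale, and B.~Tan}, {\em Invariant foliations for $C^1$ semigroups in Banach spaces}, J. Differential Equations, 139 (1997), pp.~283--318.

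\bibitem{CLL} {\sc S.-N. Chow, X.-B. Lin, and K.~Lu}, {\em Smooth invariant foliations in infinite dimensional spaces}, J. Differential Equations, 94 (1991), pp.~266--291.

\bibitem{Co} {\sc C.~Conley}, {\em Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{CKMS} {\sc S.~Cygan, G.~Karch, A.~Marciniak-Czochra, and K.~Suzuki}, {\em Stable discontinuous stationary solutions to reaction-diffusion-ODE systems}, arXiv:2111.01214 (2021).

\bibitem{CMKS} {\sc S.~Cygan, A.~Marciniak-Czochra, G.~Karch, and K.~Suzuki}, {\em Instability of all regular stationary solutions to reaction-diffusion-ODE systems}, arXiv:2105.05023 (2021).

\bibitem{Fa} {\sc H.~O. Fattorini}, {\em Some remarks on complete controllability}, SIAM J. Control, 4 (1966), pp.~686--694.

\bibitem{HMT} {\sc S.~H\"arting, A.~Marciniak-Czochra, and I.~Takagi}, {\em Stable patterns with jump discontinuity in systems with Turing instability and hysteresis}, Discrete Contin. Dyn. Syst., 37 (2017), pp.~757--800.

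\bibitem{He} {\sc D.~Henry}, {\em Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} {\sc M.~W. Hirsch, C.~C. Pugh, and M.~Shub}, {\em Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{Hu} {\sc S.-Z. Huang}, {\em Constructing universal pattern formation processes governed by reaction-diffusion systems}, Electron. J. Differential Equations, 2002 (2002), No.~84, pp.~1--12.

\bibitem{Hur} {\sc M.~Hurley}, {\em Chain recurrence, semiflows, and gradients}, J. Dynam. Differential Equations, 7 (1995), pp.~437--456.

\bibitem{Kr} {\sc S.~Kr\"omker}, {\em Wave bifurcation in models for heterogeneous catalysis}, Acta Math. Univ. Comenianae, 67 (1998), pp.~83--100.

\bibitem{MKCW} {\sc N.~Mahashri, A.~L. Krause, M.~Chandru, and T.~E. Woolley}, {\em Patterns in time and space from a single morphogen via nonlinear layering}, arXiv:2605.05063 (2026).

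\bibitem{MKS} {\sc A.~Marciniak-Czochra, G.~Karch, and K.~Suzuki}, {\em Instability of Turing patterns in reaction-diffusion-ODE systems}, J. Math. Biol., 74 (2017), pp.~583--618.

\bibitem{Ma} {\sc H.~Matano}, {\em Asymptotic behavior and stability of solutions of semilinear diffusion equations}, Publ. Res. Inst. Math. Sci., 15 (1979), pp.~401--454.

\bibitem{MHH} {\sc H.~Miyazako, Y.~Hori, and S.~Hara}, {\em Turing instability in reaction-diffusion systems with a single diffuser: characterization based on root locus}, arXiv:1309.0111 (2013).

\bibitem{MCAM} {\sc F.~M\"unnich, S.~Cygan, T.~Andr\'e, and A.~Marciniak-Czochra}, {\em Instability mechanisms and far-from-equilibrium patterns in reaction-diffusion-ODE systems with multiple diffusion scales}, arXiv:2511.15648 (2025).

\bibitem{Oja} {\sc E.~Oja}, {\em Neural networks, principal components, and subspaces}, Int. J. Neural Syst., 1 (1989), pp.~61--68.

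\bibitem{Po} {\sc P.~Pol\'a\v cik}, {\em High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations}, J. Differential Equations, 119 (1995), pp.~24--53.

\bibitem{TK} {\sc D.~Tanaka and Y.~Kuramoto}, {\em Complex Ginzburg-Landau equation with nonlocal coupling}, Phys. Rev. E, 68 (2003), 026219.

\bibitem{Tu} {\sc A.~M. Turing}, {\em The chemical basis of morphogenesis}, Philos. Trans. Roy. Soc. London Ser. B, 237 (1952), pp.~37--72.

\bibitem{Va} {\sc S.~A. Vakulenko}, {\em Dissipative systems generating any structurally stable chaos}, Adv. Differential Equations, 5 (2000), pp.~1139--1178.

\bibitem{VR} {\sc S.~Vakulenko and O.~Radulescu}, {\em Flexible and robust patterning by centralized gene networks}, arXiv:1110.4724 (2011).

\bibitem{VHH} {\sc A.~Vald\'es L\'opez, D.~Hern\'andez, and E.~C. Herrera-Hern\'andez}, {\em Single-morphogen Turing instability driven by nonlinear intracellular-extracellular coupling}, arXiv:2606.20843 (2026).

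\bibitem{Wo} {\sc L.~Wolpert}, {\em Positional information and the spatial pattern of cellular differentiation}, J. Theoret. Biol., 25 (1969), pp.~1--47.

\end{thebibliography}

\end{document}
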